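\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Acal{{\mathcal A}}
\def\la{\langle}
\def\ra{\rangle}
\newcommand\rk{\operatorname{rk}}
\newcommand\dv{\operatorname{div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Jacobians of rank at least $4g+28$ via split fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Shioda proved in 1998 that in every genus $g\ge 2$ infinitely many curves over $\QQ$ have a Jacobian of rank at least $4g+7$. We raise this to $4g+28$ for every $g\ge 4$, and we improve his bound $8g+16$ for the number of rational points for every $g\ge 7$. Along an arithmetic progression of genera we reach rank $4g+62$ and $8g+120$ points, where the previous records were $4g+15$ and $8g+32$. All cases follow from one theorem about finite groups acting on a curve with infinitely many rational points.
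\end{abstract}

\maketitle

\section*{Introduction}
The \emph{rank} of a smooth projective curve over a number field is the rank of the group of rational points of its Jacobian. It is finite by the Mordell--Weil theorem, and if the genus $g$ is at least $2$, then by Faltings' theorem so is the number of rational points of the curve itself. How large these two numbers can be in a given genus is not known. Let $R(g)$ be the supremum of the integers $R$ for which infinitely many curves of genus $g$ over $\QQ$, pairwise nonisomorphic over $\bar\QQ$, have rank at least $R$. Define $N(g)$ in the same way for the number of rational points. The problem of bounding $R(g)$ from below goes back to N\'eron \cite{neron2}; for the number of points we refer to Caporaso, Harris and Mazur \cite{chm}.

The known lower bounds rest on an observation of Mestre \cite{mestre}. A monic polynomial of degree $2d+2$ can be written as $q^2-r$ with $\deg r\le d$, and then each of its roots gives two points on the curve $y^2=r$. This yields $N(g)\ge 8g+12$. Shioda \cite{shioda} brought in symmetry and obtained
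\[
R(g)\ge 4g+7,\qquad N(g)\ge 8g+16\qquad (g\ge 2).
\]
Suresh \cite{suresh} composed Mestre's polynomials with a polynomial that has many completely split fibers, and found $R(g)\ge 4g+15$ and $N(g)\ge 8g+32$ when $g\ge 8$ and $g\equiv 2\pmod 3$. To our knowledge Shioda's bounds have remained the best ones that hold for all large $g$.

We show here that neither of them is sharp once $g\ge 7$. For the rank we prove
\[
R(g)\ge 4g+28\qquad\text{for every } g\ge 4 .
\]
More precisely, every elliptic curve over $\QQ$ of rank $\rho>0$ has in each genus $g\ge 4$ infinitely many double covers of rank at least $4g-1+\rho$. Rational torsion on the elliptic curve gives more: if $g\ge 49$ and $g\equiv 1\pmod{16}$, then
\[
R(g)\ge 4g+62,\qquad N(g)\ge 8g+120 .
\]
The same method also produces hyperelliptic curves. These exceed rank $4g+7$ in every genus $g\ge 4$ and exceed $8g+16$ points in every genus $g\ge 7$. Along a progression of genera they attain rank $4g+35$ and $8g+72$ points. What we improve are the constant terms. We have not been able to raise the coefficients $4$ and $8$, or to show that $R(g)-4g$ is unbounded.

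The use of Mestre's identity in combination with symmetry, or with a map having split fibers, is due to Shioda and Suresh, and both their bounds reappear below as instances of Theorem \ref{thm:main}. Mestre also made use of the rational functions that come from isogenies, for another purpose \cite{mestre2}. We add three things: the base of the double cover may be an elliptic curve, the cover may be twisted by a quadratic character, and all relations among the resulting divisor classes are found by one residue computation. Since our parameter space is a power of an elliptic curve, Hilbert's irreducibility theorem is not available. We specialize instead by combining an argument of N\'eron \cite{neron1} with a theorem of Silverman \cite{silverman}. The numerical constants depend on elliptic curves found by others, first of all on the curve of rank at least $29$ of Elkies and Klagsbrun \cite{ek}.

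Section \ref{sect:covers} sets up the double covers and shows that their Prym varieties have no constant part. In Section \ref{sect:points} we put points on these covers and determine the relations between them. Section \ref{sect:spec} passes from the generic member of the family to members defined over a number field and contains the general theorem. The last section goes through the cases over $\QQ$.

\tableofcontents

\section{Double covers attached to a curve with symmetry}\label{sect:covers}
Throughout, $k$ is a number field and $\bar k\subset\CC$ is its algebraic closure. Curves are smooth, projective and geometrically connected, and $J(C)$ is the Jacobian of $C$.

\subsection*{Split data}
The following notion provides a map to $\PP^1$ with infinitely many fibers that consist of rational points, together with a function that is a square at all these points.

\begin{definition}
A \emph{split datum} over $k$ consists of
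\begin{enumerate}
\item[(i)] a curve $X$ over $k$ with $X(k)$ infinite,
\item[(ii)] a finite group $G$ of $k$-automorphisms of $X$ and a function $u\in k(X)$ with $k(X)^G=k(u)$,
\item[(iii)] a subgroup $H\subset G$, a character $\chi:H\to\{\pm1\}$ and a nonzero $w\in k(X)$ with $w\circ\sigma=\chi(\sigma)w$ for all $\sigma\in H$.
\end{enumerate}
\end{definition}

We fix a split datum and an integer $d\ge 3$. By Faltings' theorem $X$ has genus $0$ or $1$. Let $\pi:X\to B:=H\backslash X$ be the quotient, let $g_B\in\{0,1\}$ be its genus, and put $m:=[G:H]$. Both $u$ and $h:=w^2$ are functions on $B$, and as such $u$ has degree $m$. We denote the polar divisor of $u$ on $B$ by $D_\infty$. There is a unique way to write
\begin{equation}\label{eqn:delta}
\dv(h)-dD_\infty=\Delta-2L
\end{equation}
with $\Delta$ and $L$ divisors on $B$ and $\Delta$ effective and reduced. We put $\delta:=\deg\Delta$, so that $\deg L=\frac12(md+\delta)$.

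The points at which $h$ has odd order are the branch points of $\ker(\chi)\backslash X\to B$. The source of this map has genus at most $1$, and so by the Riemann--Hurwitz formula there are at most $4-4g_B$ of them. Every other point of $\Delta$ is a pole of $u$. Hence
\begin{equation}\label{eqn:bound}
\delta\le m+4-4g_B .
\end{equation}

Let $\Sigma\subset\bar k$ be the set of finite values taken by $u$ at the ramification points of $u:X\to\PP^1$ and at the zeros and poles of $w$. The divisors $\Delta$ and $L$ lie over $\Sigma\cup\{\infty\}$. We call a polynomial $r$ \emph{admissible} if it has degree exactly $d$ and its roots are simple and outside $\Sigma$. In that case the divisor $Z_r$ of zeros of $r(u)$ on $B$ is reduced of degree $md$. We let $C_r\to B$ be the double cover defined by
\[
C_r:\quad y^2=h\cdot r(u),
\]
and denote its involution by $\iota$. The right hand side has divisor $Z_r+\Delta-2L$. So the branch divisor is $Z_r+\Delta$ and $C_r$ has genus
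\begin{equation}\label{eqn:genus}
g=2g_B-1+\tfrac12(md+\delta).
\end{equation}

\subsection*{The Prym variety}
Let $A_r:=(1-\iota)J(C_r)$ be the Prym variety. Then $J(C_r)$ is isogenous to $J(B)\times A_r$ over any extension of $k$ that contains the coefficients of $r$. The differentials of $A_r$ are described by the space
\[
V:=H^0(B_\CC,\omega_B(L))
\]
of meromorphic differentials on $B$, which does not depend on $r$.

\begin{lemma}\label{lemma:forms}
Let $r$ be an admissible complex polynomial.
\begin{enumerate}
\item[(i)] The map $\eta\mapsto\eta/y$ identifies $V$ with the space of $\iota$-anti-invariant regular differentials on $C_r$.
\item[(ii)] If $c\in\CC-\Sigma$, then the values of $\eta/du$ at the $m$ points of $B$ over $c$ can be prescribed arbitrarily by a choice of $\eta\in V$.
\item[(iii)] An element of $V$ that vanishes at every point of $Z_r$ is zero.
\end{enumerate}
\end{lemma}
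\begin{proof}
Every anti-invariant meromorphic differential is of the form $\eta/y$ with $\eta$ a meromorphic differential on $B$. The divisor of $y$ is the ramification divisor minus the pull-back of $L$. Hence the divisor of $\eta/y$ is the pull-back of $\dv(\eta)+L$, which gives (i).

The fiber $D_c$ of $u$ over $c$ is reduced and does not meet the support of $L$. As $d\ge3$, we have $\deg(L-D_c)>0$. So $H^1(\omega_B(L-D_c))=0$ and (ii) follows.

Finally, \eqref{eqn:bound} shows that $\omega_B(L-Z_r)$ has degree
\[
2g_B-2+\tfrac12(\delta-md)\le \tfrac12 m(1-d)<0,
\]
and this gives (iii).
\end{proof}

Notice that by (ii) we have $\dim A_r\ge m>0$.

\begin{lemma}\label{lemma:periods}
Let $r$ range over an open ball in the space of admissible complex polynomials and let $\eta_r\in V$ depend holomorphically on $r$. If the periods of $\eta_r/y$ on $C_r$ are constant, then $\eta_r=0$.
\end{lemma}
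\begin{proof}
Choose a root $c$ of $r$, write $r=(u-c)r_1$ and let $c$ move while $r_1$ stays fixed. Differentiation under the integral sign shows that
\[
\theta:=\frac{\partial_c\eta_r}{y}+\frac{1}{2(u-c)}\cdot\frac{\eta_r}{y}
\]
has integral zero over every closed path that avoids its poles. So $\theta=dF$ for a meromorphic function $F$ on $C_r$.

The first term of $\theta$ is regular, since $\partial_c\eta_r\in V$. The second has poles only at the $m$ points $Q$ of $C_r$ where $u=c$. At such a point we use the coordinate $\zeta=\sqrt{u-c}$. For $\eta\in V$ we have
\[
\eta/y=\big(\alpha_Q(\eta)+O(\zeta^2)\big)\,d\zeta ,
\]
where $\alpha_Q(\eta)$ is the value of $\eta/du$ at the image of $Q$ in $B$, multiplied by a nonzero constant that is independent of $\eta$. So $F$ has polar part $-\alpha_Q(\eta_r)/2\zeta$ at $Q$ and has no other poles. The residue theorem applied to $F\eta/y$ gives
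\[
\sum_Q\alpha_Q(\eta_r)\,\alpha_Q(\eta)=0\qquad\text{for all }\eta\in V .
\]
By Lemma \ref{lemma:forms}(ii), every $\alpha_Q(\eta_r)$ is zero. This holds for each root $c$ of $r$, and so $\eta_r=0$ by Lemma \ref{lemma:forms}(iii).
\end{proof}

Let us say that an abelian variety over an extension of $k$ has \emph{no constant part} if over an algebraic closure of that extension it admits no nonzero homomorphism to an abelian variety defined over $\bar k$. By Poincar\'e reducibility it then receives no nonzero homomorphism from such a variety either. The property passes to abelian subvarieties and is unaffected by field extension.

\begin{corollary}\label{cor:noconstant}
For the generic polynomial $r$ of degree $d$, the Prym variety $A_r$ has no constant part.
\end{corollary}
\begin{proof}
A nonzero homomorphism from $A_r$ to an abelian variety $A_0$ over $\bar k$ is defined over a finite extension of the field generated over $\bar k$ by the coefficients of $r$. It therefore gives a holomorphic family of nonzero homomorphisms $A_r\to A_0$ over some ball of admissible polynomials. Compose these with $1-\iota:J(C_r)\to A_r$ and pull back a suitable fixed regular $1$-form on $A_0$. The result is a nonzero holomorphic family of anti-invariant regular differentials on the curves $C_r$. Its periods are periods of the fixed form and hence constant. This contradicts Lemma \ref{lemma:periods}.
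\end{proof}

\section{Mestre's points}\label{sect:points}
We keep the split datum and the integer $d\ge3$, and put $n:=2d+2$.

\subsection*{The family and its sections}
Let $p$ be a monic polynomial of degree $n$. Comparison of coefficients from the top down shows that there is a unique monic $q$ of degree $d+1$ for which $r:=q^2-p$ has degree at most $d$, and that the coefficients of $q$ are polynomials in those of $p$. In other words, $(q,r)\mapsto q^2-r$ is an isomorphism of affine spaces of dimension $n$.

To $x=(x_1,\dots,x_n)\in X^n$ we assign $a_i:=u(x_i)$ and the pair $(q,r)$ given by
\begin{equation}\label{eqn:mestre}
p(u):=\prod_{i=1}^n(u-a_i)=q(u)^2-r(u).
\end{equation}
The rational map $x\mapsto(q,r)$ is dominant. So the following conditions define a nonempty open subset $U\subset X^n$: the $a_i$ are finite, distinct and outside $\Sigma$, the polynomial $r$ is admissible, and $q$ and $r$ have no common root. The last condition says that $q(a_i)\ne0$ for all $i$. The first implies that $x\mapsto(q,r)$ is \'etale on $U$. After shrinking $U$ if necessary, the curves $C_r$ form a smooth family over $U$ and their Prym varieties form an abelian scheme $\Acal\to U$.

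Since $r(a_i)=q(a_i)^2$, we have for every $i\in\{1,\dots,n\}$ and $\gamma\in G$ a point
\[
P_{i,\gamma}:=\big(\pi(\gamma x_i),\ y=w(\gamma x_i)\,q(a_i)\big)\in C_r .
\]
For $\sigma\in H$, the point $P_{i,\sigma\gamma}$ equals $P_{i,\gamma}$ or $\iota P_{i,\gamma}$ according as $\chi(\sigma)$ is $1$ or $-1$. The group $G$ acts freely on the orbit of $x_i$, and $y$ is finite and nonzero at $P_{i,\gamma}$. So these points and their $\iota$-transforms make up $2mn$ distinct points. They are rational if $x\in U(k)$. Each rational point of $\Delta$ has one more rational point above it. Hence
\begin{equation}\label{eqn:count}
\#C_r(k)\ge 2mn+\#\Delta(k)\qquad\text{for all }x\in U(k).
\end{equation}

\subsection*{The relations among the sections}
The class $s_{i,\gamma}$ of $P_{i,\gamma}-\iota P_{i,\gamma}$ lies in $A_r$, for it is the image under $1-\iota$ of $P_{i,\gamma}$ minus a ramification point. We have $s_{i,\sigma\gamma}=\chi(\sigma)s_{i,\gamma}$ for $\sigma\in H$. Let $\Lambda$ be the lattice of functions $\nu:\{1,\dots,n\}\times G\to\ZZ$ with $\nu(i,\sigma\gamma)=\chi(\sigma)\nu(i,\gamma)$ for all $\sigma\in H$. It has rank $mn$, and we have a homomorphism
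\[
s:\Lambda\to\Acal(U),\qquad s(\nu):=\sum_{i,\gamma}\nu(i,\gamma)\,s_{i,\gamma}.
\]
Put $\epsilon:=1$ if $\chi$ is trivial and $\epsilon:=0$ otherwise.

\begin{proposition}\label{prop:relations}
Every element of the kernel of $s$ is a constant function. In particular $s(\Lambda)$ has rank at least $mn-\epsilon$.
\end{proposition}
\begin{proof}
Suppose $s(\nu)=0$. For $\eta\in V$ we define rational functions on $X_\CC$ by
\[
f:=\frac{\eta}{w\,du},\qquad F_i(\xi):=\sum_{\gamma\in G}\nu(i,\gamma)f(\gamma\xi).
\]
Let $x\in U(\CC)$. As $x\mapsto(q,r)$ is \'etale, we can move $x$ along a small disk in such a way that $(q,r)$ becomes $(q+\tau,r)$, with $\tau$ the parameter of the disk. The curve $C_r$ then stays the same and only the points $P_{i,\gamma}$ move. If we differentiate $(q(a_i)+\tau)^2=r(a_i)$ at $\tau=0$, we find
\[
\dot a_i=-\frac{2q(a_i)}{p'(a_i)} .
\]
The differential $\eta/y=fw\,du/y$ therefore takes on the velocity vector of $P_{i,\gamma}$ the value
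\[
\frac{f(\gamma x_i)}{q(a_i)}\,\dot a_i=-\frac{2f(\gamma x_i)}{p'(a_i)},
\]
and it takes the opposite value on the velocity vector of $\iota P_{i,\gamma}$. The divisor $\sum\nu(i,\gamma)(P_{i,\gamma}-\iota P_{i,\gamma})$ remains principal during this motion. So Abel's theorem gives
\begin{equation}\label{eqn:abel}
\sum_{i=1}^n\frac{F_i(x_i)}{\prod_{l\ne i}(a_i-a_l)}=0 .
\end{equation}
Since $x$ was arbitrary, this is an identity of rational functions on $X^n$.

Now fix $i\ne j$ and $\beta\in G$. We multiply \eqref{eqn:abel} by $a_i-a_j$ and restrict to the generic point of the divisor $x_j=\beta x_i$. There $a_i=a_j$, whereas all other differences are nonzero and every $F_l(x_l)$ is finite. Only the terms with index $i$ and $j$ survive, and we get
\[
\frac{F_i(x_i)-F_j(\beta x_i)}{\prod_{l\ne i,j}(a_i-a_l)}=0 .
\]
So $F_i=F_j\circ\beta$. This means that for every $\xi\in X(\CC)$ with $u(\xi)\in\CC-\Sigma$ and every $\eta\in V$,
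\[
\sum_{\gamma\in G}\big(\nu(i,\gamma)-\nu(j,\gamma\beta^{-1})\big)\,f(\gamma\xi)=0 .
\]
If we replace $\gamma$ by $\sigma\gamma$ with $\sigma\in H$, then both factors of the summand get multiplied by $\chi(\sigma)$. So the summand depends only on the coset $H\gamma$. By Lemma \ref{lemma:forms}(ii), the values $f(\gamma\xi)$ at a set of coset representatives can be prescribed arbitrarily. It follows that $\nu(i,\gamma)=\nu(j,\gamma\beta^{-1})$ for all $\gamma$. As this is true for all $\beta$ and all $i\ne j$, the function $\nu$ is constant.

The constant functions in $\Lambda$ form a subgroup of rank $\epsilon$, which gives the last assertion.
\end{proof}

\begin{remark}
When $\chi$ is trivial, $w$ is a function on $B$, and the relation allowed by the proposition does occur: it comes from the function $(y-wq)/(y+wq)$. For nontrivial $\chi$ this expression is not a function on $C_r$, and we gain one in rank.
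\end{remark}

\section{Specialization on a power of a curve}\label{sect:spec}
We need the following facts about an abelian variety $A$ over the function field $K(X)$ of a curve over a field $K$ of characteristic zero; see \cite{conrad}. The \emph{trace} of $A$ is the largest abelian subvariety of $A$ that comes by base change from $K$. Its formation commutes with extension of $K$, and the quotient of $A$ by its trace has trace zero. If the trace is zero, then $A(\bar K(X))$ is finitely generated (the Lang--N\'eron theorem). If in addition $K$ is a number field, then by Silverman's theorem \cite[Theorem C]{silverman} the specialization map $A(K(X))\to A_x(K)$ is injective for all but finitely many $x\in X(K)$.

\begin{proposition}\label{prop:specialization}
Let $X$ be a curve over $k$ with $X(k)$ infinite, and let $\Acal$ be an abelian scheme over a nonempty open subset $U\subset X^n$ whose generic fiber has no constant part. Let $\Gamma\subset\Acal(U)$ be a finitely generated subgroup. Then the points $x\in U(k)$ for which the image of $\Gamma$ in $\Acal_x(k)$ has the same rank as $\Gamma$ are Zariski dense.
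\end{proposition}
\begin{proof}
We use induction on $n$, and we are free to shrink $U$. For $n=0$ the hypothesis says that $\Acal=0$. Let $n\ge1$ and put $K:=k(X^{n-1})$, so that the generic fiber $A$ is an abelian variety over $K(X)$. Let $A'/K$ be its trace and $A''$ the quotient by it. We may assume that these extend to an exact sequence of abelian schemes
\[
0\to\Acal'\to\Acal\to\Acal''\to0
\]
over $U$, in which $\Acal'$ is pulled back from an open subset of $X^{n-1}$. Let $\Gamma'$ be the kernel and $\Gamma''$ the image of $\Gamma\to\Acal''(U)$. If $\Gamma'$ and $\Gamma''$ both keep their rank at a point, then so does $\Gamma$.

We first consider $\Gamma'$. Its elements are $K$-morphisms $X_K\to A'$. They are constant, for otherwise we would have a nonzero homomorphism $J(X)_K\to A'$. So $\Gamma'\subset A'(K)$, and by induction $\Gamma'$ keeps its rank on a Zariski dense set of points $x'\in X^{n-1}(k)$.

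As to $\Gamma''$, we claim that the following holds for every $x'\in X^{n-1}(k)$ in some nonempty open subset: the restriction of $\Acal''$ to the curve $U_{x'}:=U\cap(\{x'\}\times X)$ has trace zero, and $\Gamma''$ keeps its rank on that curve. By Silverman's theorem $\Gamma''$ then keeps its rank at all but finitely many points of the infinite set $U_{x'}(k)$. So the claim implies the proposition.

To prove the claim, we may replace $\Gamma''$ by a torsion free subgroup of finite index. The group $M:=A''(\bar K(X))$ is finitely generated. Choose a prime $\ell$ such that neither $M$ nor $M/\Gamma''$ has $\ell$-torsion; then $\Gamma''\cap\ell M=\ell\Gamma''$. Let $e$ run over representatives of the nonzero classes in $\Gamma''/\ell\Gamma''$ and consider the finite \'etale covers
\[
Y_0:=\Acal''[\ell]-\{\text{zero section}\},\qquad Y_e:=[\ell]^{-1}(e)
\]
of $U$. By our choice of $\ell$, none of them has a section over the geometric generic fiber of $U\to X^{n-1}$. In other words, all their irreducible components over that fiber have degree greater than $1$. These components are defined over a finite extension of $K$, and they remain geometrically irreducible over a nonempty open subset of a model of that extension \cite[9.7.7]{ega}. So for $x'$ in a nonempty open subset of $X^{n-1}$, the curve $U_{x'}$ is nonempty and none of our covers has a section over $U_{x'}\otimes\bar k$.

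For such an $x'$, let $M'$ be the group of sections of $\Acal''$ over $U_{x'}\otimes\bar k$. It has no $\ell$-torsion, because $Y_0$ has no section. In particular the trace is zero. Suppose that $v\in\Gamma''$ restricts to zero in $M'$. If we had $v=e+\ell v_1$ with $v_1\in\Gamma''$ and $e$ one of our representatives, then $-v_1$ would restrict to a section of $Y_e$. So $v=\ell v_1$ for some $v_1\in\Gamma''$, and $v_1$ also restricts to zero, since $M'$ has no $\ell$-torsion. Thus the kernel of $\Gamma''\to M'$ is $\ell$-divisible. It is also free of finite rank, and hence it is zero.
\end{proof}

We can now put everything together.

\begin{theorem}\label{thm:main}
Let a split datum over $k$ and an integer $d\ge3$ be given, and assume that $g=2g_B-1+\frac12(md+\delta)$ is at least $2$. Then there are infinitely many curves $C$ of genus $g$ over $k$, pairwise nonisomorphic over $\bar k$, which are double covers of $B$ and satisfy
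\begin{align*}
\#C(k)&\ge 4m(d+1)+\#\Delta(k),\\
\rk J(C)(k)&\ge 2m(d+1)-\epsilon+\rk J(B)(k).
\end{align*}
\end{theorem}
\begin{proof}
We use the family of Section \ref{sect:points}, for which $mn=2m(d+1)$. The first inequality is \eqref{eqn:count}. Since $x\mapsto r$ is dominant, Corollary \ref{cor:noconstant} shows that the generic fiber of $\Acal\to U$ has no constant part. By Propositions \ref{prop:relations} and \ref{prop:specialization}, there is a Zariski dense set of $x\in U(k)$ for which $A_r(k)$ has rank at least $mn-\epsilon$. The second inequality holds for these $x$, because $J(C_r)$ is $k$-isogenous to $J(B)\times A_r$.

As $A_r$ is nonzero, Corollary \ref{cor:noconstant} also shows that the morphism from $U$ to the moduli space of curves of genus $g$ is not constant. It therefore takes infinitely many values on a Zariski dense set.
\end{proof}

\section{Curves over the rational numbers}\label{sect:cases}
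From now on $k=\QQ$. By `infinitely many curves' we always mean infinitely many isomorphism classes over $\bar\QQ$.

\subsection*{The bielliptic case}
Let $E$ be an elliptic curve over $\QQ$ of rank $\rho>0$ and let $T\subset E(\QQ)$ be a subgroup of finite order $t$. We take $X:=E$ and let $G:=T\rtimes\{\pm1\}$ act by translations and inversion. For $u$ we take the $x$-coordinate of a Weierstrass model of $E/T$, and we let $H$ be trivial and $w=1$. Then $B=E$, $m=2t$ and $\epsilon=1$. All poles of $u$ are double, so that $\delta=0$ for every $d$. Formula \eqref{eqn:genus} gives $g=td+1$, and Theorem \ref{thm:main} becomes:

\begin{theorem}\label{thm:bielliptic}
Let $E$ be an elliptic curve over $\QQ$ of rank $\rho>0$ such that $E(\QQ)$ has a subgroup of order $t$. If $g\equiv1\pmod t$ and $g\ge3t+1$, then infinitely many curves of genus $g$ over $\QQ$ are double covers of $E$, have at least $8g+8t-8$ rational points and have rank at least $4g+4t-5+\rho$.
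\end{theorem}

For $t=1$ these curves are easy to write down. If $E$ is given by $v^2=u^3+\lambda u+\mu$, we choose $2g$ rational points on it with abscissas $a_1,\dots,a_{2g}$, determine $r$ of degree $g-1$ from \eqref{eqn:mestre}, and add the equation $y^2=r(u)$.

Elkies and Klagsbrun \cite{ek} exhibited an elliptic curve over $\QQ$ with $29$ independent rational points. Moreover, for each of the torsion groups in the table below an elliptic curve over $\QQ$ is known whose rank is at least the indicated $\rho$; equations, independent points and attributions are given in \cite{dujella}. We thus obtain:

\begin{corollary}\label{cor:records}
For every $g\ge4$ we have $R(g)\ge4g+28$. For $g\ge 3t+1$ in the classes indicated we have in addition the following lower bounds.
\[
\begin{array}{c|c|c|c|c|c}
T&t&\rho&g&R(g)&N(g)\\ \hline
\ZZ/2\times\ZZ/4&8&9&1\bmod 8&4g+36&8g+56\\
\ZZ/9&9&4&1\bmod 9&4g+35&8g+64\\
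\ZZ/10&10&4&1\bmod 10&4g+39&8g+72\\
\ZZ/2\times\ZZ/6&12&6&1\bmod 12&4g+49&8g+88\\
\ZZ/2\times\ZZ/8&16&3&1\bmod 16&4g+62&8g+120
\end{array}
\]
\end{corollary}

\subsection*{The hyperelliptic case}
If $B$ has genus zero, then our curves are hyperelliptic and $2g+2=md+\delta$. In all but the last of the data below, $X=\PP^1$ with coordinate $z$. We name a transformation by the image of $z$ and use the groups
\[
G_4:=\la -z,\,1/z\ra,\qquad G_6:=\la 1-z,\,1/z\ra,\qquad G_{12}:=\Big\la \frac{2z-1}{z+1},\,1/z\Big\ra .
\]
They are dihedral, of the order given by the subscript. For $G_4$ we take $u=z^2+z^{-2}$. For the other two we take a generator $u$ of the field of invariants that has a pole at $z=1$. In each case the poles of $u$ have a stabilizer of order $2$, and so they are double poles on $X$.

\begin{enumerate}
\item[(a)] Take $G=G_4$, $H=\la -z\ra$, $w=z$ and $d$ odd. In terms of the coordinate $b=z^2$ on $B$ we have $h=b$ and $u=b+b^{-1}$. So $m=2$, $\delta=0$ and $\epsilon=0$.
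\item[(b)] Take $G=G_4$, $G_6$ or $G_{12}$, with $H$ trivial and $w=1$. Then $m=|G|$, $\delta=0$ and $\epsilon=1$.
\item[(c)] Take $G=G_{12}$, let $H$ be its center, which has order $2$, and let $w$ be a nonzero function that is anti-invariant under $H$. The stabilizer of $z=1$ is $\la 1/z\ra$, so $H$ acts freely on the poles of $u$ and $D_\infty$ is even. Hence $\Delta$ consists of the two branch points of $X\to B$. So $m=6$, $\delta=2$ and $\epsilon=0$.
\item[(d)] Take $G=G_6$, $H=\la1/z\ra$, $w=1$ and $d$ odd. The poles $1,0,\infty$ of $u$ give one simple and one double pole on $B$. So $m=3$, $\epsilon=1$, and $\Delta$ is a single rational point.
\item[(e)] Let $X=E$ be an elliptic curve of positive rank with torsion subgroup $T\cong\ZZ/2\times\ZZ/8$, and take $G=T\rtimes\{\pm1\}$, $H=\{\pm1\}$ and $w=1$. The curve $E/T$ is the target of a rational $2$-isogeny, and so it has a rational point of order $2$. We choose the coordinate $u$ on $(E/T)/\{\pm1\}$ with its pole at the image of that point. The poles of $u$ on $E$ are double, and none is fixed by $H$, because $E[2]\subset T$. So $D_\infty$ is even, and we have $m=16$, $\delta=0$ and $\epsilon=1$.
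\end{enumerate}

We substitute these values in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:hyperelliptic}
For each line of the following table and each $d\ge3$ (odd where so indicated), infinitely many hyperelliptic curves of genus $g$ over $\QQ$ have at least the given rank and number of rational points.
\[
\begin{array}{c|c|l|c|c}
\text{datum}&m&g&\text{rank}&\text{points}\\ \hline
\mathrm{(a)}&2&d-1\quad(d\text{ odd})&4g+8&8g+16\\
\mathrm{(b)}&4&2d-1&4g+11&8g+24\\
\mathrm{(b)}&6&3d-1&4g+15&8g+32\\
\mathrm{(b)}&12&6d-1&4g+27&8g+56\\
\mathrm{(c)}&6&3d&4g+12&8g+24\\
\mathrm{(d)}&3&\frac12(3d-1)\quad(d\text{ odd})&4g+7&8g+17\\
\mathrm{(e)}&16&8d-1&4g+35&8g+72
\end{array}
\]
\end{theorem}

The first two lines together cover every $g\ge4$. The lines with $m=3$ and $m=6$ cover every $g\ge7$. Hence:

\begin{corollary}
For every $g\ge4$, infinitely many hyperelliptic curves of genus $g$ over $\QQ$ have rank greater than $4g+7$. For every $g\ge7$, infinitely many have more than $8g+16$ rational points.
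\end{corollary}

\begin{remark}
The third line of the table is Suresh's theorem \cite{suresh}. The datum with $G=\la-z\ra$, $u=z^2$, $H$ trivial and $w=1$ gives back the bounds of Shioda \cite{shioda}.
\end{remark}

A finite subgroup of $\operatorname{PGL}_2(\QQ)$ has order at most $12$, and by Mazur's theorem \cite{mazur} a finite group of $\QQ$-automorphisms of a genus one curve with a rational point has order at most $32$. So for split data over $\QQ$ the number $m$ is bounded, and our method does not answer the following.

\begin{question}
Are $R(g)-4g$ and $N(g)-8g$ unbounded as $g$ tends to infinity?
\end{question}

\end{document}
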